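\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand\CC{{\mathbb{C}}}
\newcommand\RR{{\mathbb{R}}}
\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\NN{{\mathbb{N}}}
\newcommand\cF{{\mathcal{F}}}
\DeclareMathOperator\maxdeg{maxdeg}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\diag{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Universality of the ideals of Gaussian Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the problem of Sturmfels and Uhler, to find generators of the prime ideal of a Gaussian graphical model, contains every implicitization problem over the integers, already when the graph is a cubic lattice. In particular, generators of doubly exponential degree occur. For series-parallel graphs and square lattices, even set-theoretic equations require exponential degree.
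\end{abstract}

\maketitle

\section{Introduction}
Sturmfels and Uhler \cite{StUh} associate to a graph $G$ the variety $X_G$, the closure of the set of inverses of symmetric matrices whose off-diagonal support lies in the edges of $G$. The first of their guiding questions asks for the generators of its prime ideal $I(G)$.

The minors that lie in $I(G)$ are read off from the separators of $G$ \cite{STD}. Misra and Sullivant \cite{MS} proved that they generate $I(G)$ for block graphs. Conner, Han and Micha{\l}ek \cite{CHM} proved this for cycles, where cubic minors form a square-free Gr\"obner basis. Minors do not always suffice: the pentad of factor analysis \cite{DSS} is a generator for a graph on seven vertices \cite[Example 4.5]{StUh}. A graphical description of the generators for all $G$ is recorded as an open problem in \cite{CMS}. We prove that any such description would solve the implicitization problem for every polynomial map with integer coefficients.

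Let $F=(F_1,\dots,F_m)$, where $F_k=\sum_\alpha c_{k,\alpha}x^\alpha\in\ZZ[x_1,\dots,x_r]$. Let $Z_F\subset\CC^m$ be the closure of the image of $F$, and $I(F)\subset\CC[z_1,\dots,z_m]$ its prime ideal. The \emph{size} of $F$ is $m+\sum_{k,\alpha}|c_{k,\alpha}|(1+|\alpha|)$. Borrowing a term from Valiant \cite{Val}, we call $I(F)$ a \emph{projection} of $I(G)$ if replacing each variable $\sigma_{ij}$ by $0$, by $1$ or by some $z_k$ maps $I(G)$ onto $I(F)$. The \emph{square} and \emph{cubic lattices} of side $N$ are the graphs on $\{1,\dots,N\}^2$ and $\{1,\dots,N\}^3$ in which points at distance one are adjacent.

\begin{thm}\label{thm:main}
Let $F$ have size $s$. Then $I(F)$ is a projection of $I(G)$, and $Z_F$ is a retract of an open subset of $X_G$, where $G$ can be taken to be any of the following:
\begin{enumerate}
\item a graph with $O(s)$ vertices,
\item a graph of maximum degree at most five with $O(s^4)$ vertices,
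\item the cubic lattice of side $O(s^2)$.
\end{enumerate}
\end{thm}

The cone over any projective variety that is unirational over $\mathbb Q$ has the form $Z_F$. For instance, generators for the lattice model specialize to generators for the variety of $n\times n\times n$ tensors of border rank at most $k$, once the side is of order $k^2n^6$. Theorem \ref{thm:real} is a real version, which also captures the inequalities of a parametrized statistical model. Write $\maxdeg(G)$ for the largest degree of a minimal generator of $I(G)$.

\begin{cor}\label{cor:double}
There is a constant $c>0$ such that the following hold for large $n$ and $N$.
\begin{enumerate}
\item The maximum of $\maxdeg(G)$ over graphs with $n$ vertices lies between $2^{2^{cn}}$ and $2^{2^{O(n^2)}}$.
\item The cubic lattice of side $N$ has $\maxdeg(G)\geq 2^{2^{c\sqrt N}}$.
\item Almost all graphs with $n$ vertices have $\maxdeg(G)\geq 2^{n^c}$.
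\end{enumerate}
In cases (2) and (3), $X_G$ is not normal and $I(G)$ has no square-free initial ideal.
\end{cor}

Part of this complexity appears very close to cycles, in series-parallel graphs (those without a $K_4$ minor).

\begin{thm}\label{thm:planar}
There is a constant $c>0$ such that, for all large $n$, some series-parallel graph $G$ with at most $n$ vertices and maximum degree four has the property that $X_G$ is not the zero set of polynomials of degree below $2^{cn}$. The same holds for every large square lattice with $n$ vertices. For both classes it is NP-hard to decide whether a given rational matrix lies in $X_G$.
\end{thm}

Theorem \ref{thm:main} is in the tradition of Mn\"ev's theorem \cite{Mnev}. The closest earlier results we know are due to Boege \cite{Boege}, who encodes polynomial systems in arbitrary collections of Gaussian independence and dependence statements, and to Tun\c{c}el, Vavasis and Xu \cite{TVX}, who prove hardness results for factor analysis with an unbounded number of factors. Both concern the solvability of a system. Our task is different, because the parameters of a graphical model are independent of one another, and imposing equations on them does not commute with taking the closure of the image. The construction must therefore hold identically in the parameters. To achieve this we hide summands behind terms that cancel, an idea familiar from the randomizing polynomials of Ishai and Kushilevitz \cite{IK}.

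The argument runs in four stages.
\begin{enumerate}
\item In \S\ref{sec:retracts} we give a simple criterion for one ideal to be a projection of another. We then show that certain sums of structured rectangular matrices, described by \emph{diagrams}, are realized by graphs.
\item In \S\ref{sec:encode} we write each $F_k$ as an alternating sum of monomials along a walk in $\NN^r$. We build a diagram whose entries determine these sums and constrain nothing else.
\item In \S\ref{sec:bounded} we spread the summands of a diagram along the diagonal of a block matrix. This bounds the degrees of the vertices and gives Theorem \ref{thm:main} and Corollary \ref{cor:double}.
\item In \S\ref{sec:sp} we find a series-parallel graph with a hidden quantity that takes exactly two values. A chain of its copies proves Theorem \ref{thm:planar}.
\end{enumerate}

\section{Hidden Vertices in a Nutshell}\label{sec:hidden}
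Let $G$ be a simple graph with vertex set $V$. Let $L_G$ be the space of complex symmetric $V\times V$ matrices $K$ with $K_{ij}=0$ whenever $i\neq j$ are not adjacent. Then $X_G$ is the Zariski closure of $\{K^{-1}:K\in L_G,\ \det K\neq0\}$. It is an irreducible affine cone. It is stable under $\Sigma\mapsto D\Sigma D$ for invertible diagonal $D$, and hence for all diagonal $D$.

Split $V=O\sqcup H$ into \emph{observed} and \emph{hidden} vertices, and let $X_{G,O}$ be the closure of $\{\Sigma_{OO}:\Sigma\in X_G\}$. For $K\in L_G$ with $K_{HH}$ invertible, put
\[
\Gamma=K_{HH}^{-1},\qquad M=K_{OH}\,\Gamma\,K_{HO}.
\]
Thus $M_{ij}=k_i^T\Gamma k_j$, where $k_i\in\CC^H$ is an arbitrary vector supported on the hidden neighbours of $i$. The matrix $M$ is a sum of contributions, one from each connected component of $G[H]$. Let $W_{G,O}$ be the closure of the set of matrices $K_{OO}-M$.

\begin{lemma}\label{lem:schur}
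An invertible matrix $\Sigma$ lies in $X_{G,O}$ if and only if $\Sigma^{-1}\in W_{G,O}$.
\end{lemma}
\begin{proof}
For general $K\in L_G$ we have $(K^{-1})_{OO}=(K_{OO}-M)^{-1}$. So inversion, which is an automorphism of the set of invertible matrices, exchanges dense subsets of the two varieties.
\end{proof}

\begin{ex}
Let $G$ be a star with hidden centre and four observed leaves. Then $M$ has rank at most one and $K_{OO}$ is any diagonal matrix, so $W_{G,O}$ is given by the tetrads $M_{12}M_{34}=M_{13}M_{24}=M_{14}M_{23}$. An edge between the leaves $1$ and $2$ makes the corresponding entry free, and only the second equation remains.
\end{ex}

\begin{lemma}\label{lem:contract}
If $G^\circ$ arises from $G$ by contracting edges, without identifying two vertices of $O$, then $X_{G^\circ,O}\subset X_{G,O}$.
\end{lemma}
\begin{proof}
We may assume that one edge $\{u,v\}$ is contracted. Let $J$ be the $V\times V^\circ$ zero-one matrix of the quotient map. Any invertible $K^\circ\in L_{G^\circ}$ equals $J^TKJ$ for some $K\in L_G$. Put $K_\tau=K+\tau(e_u-e_v)(e_u-e_v)^T\in L_G$ and $P=(J\mid e_u)$. The matrix $P^TK_\tau P$ has upper left block $K^\circ$, and $\tau$ occurs only in its last diagonal entry. Hence $K_\tau^{-1}\to J(K^\circ)^{-1}J^T$ as $\tau\to\infty$.
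\end{proof}

\section{Retracts}\label{sec:retracts}
\subsection{General tools}
\begin{defi}
A \emph{substitution} is a map $\iota:\CC^m\to\CC^n$ each of whose coordinates is $0$, $1$ or a variable. For closed sets $Z\subset\CC^m$ and $X\subset\CC^n$ we write $Z\preceq X$ if there are a substitution $\iota$, a principal open set $U=\{\Delta\neq0\}$ containing $\iota(\CC^m)$, and a regular map $\rho:U\to\CC^m$ such that
\[
\rho\circ\iota=\mathrm{id},\qquad \iota(Z)\subset X,\qquad \rho(X\cap U)\subset Z.
\]
\end{defi}
By continuity, each of the two inclusions can be checked on a dense subset. The relation $\preceq$ is transitive, by composing the maps.

\begin{lemma}\label{lem:general}
If $Z\preceq X$, then $\iota^*$ maps $I(X)$ onto $I(Z)$, and $\iota^{-1}(X)=Z$. Moreover $Z$ is a retract of $X\cap U$. If $X$ is irreducible and normal, then so is $Z$.
\end{lemma}
\begin{proof}
Clearly $\iota^*I(X)\subset I(Z)$. The polynomial $\Delta\circ\iota$ has no zeros, so it is a nonzero constant. For $f\in I(Z)$ and large $e$, the function $\Delta^e\cdot(f\circ\rho)$ is a polynomial vanishing on $X$, and $\iota^*$ sends it to a nonzero multiple of $f$. This proves the first assertion. The second is the definition. For the third, $\CC[Z]$ is a retract of the normal domain $\CC[X\cap U]$. If $a/b$ is integral over $\CC[Z]$, then $b$ divides $a$ in $\CC[X\cap U]$, and therefore in $\CC[Z]$.
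\end{proof}

\begin{lemma}\label{lem:operations}
We have $X_{G,O}\preceq X_G$. If a subdivision of $G$ is an induced subgraph of $G'$, then $X_G\preceq X_{G'}$.
\end{lemma}
\begin{proof}
For the first claim take $\iota(\Sigma)=\Sigma\oplus0$ and $\rho(\Sigma)=\Sigma_{OO}$.

Next let $G'$ be a subdivision of $G$, and let $O$ be the vertex set of $G$. Each hidden component contributes only to the diagonal and to the edge it subdivides, so $W_{G',O}\subset L_G$. Lemmas \ref{lem:schur} and \ref{lem:contract} give $X_{G',O}=X_G$, and the first claim applies.

Finally let $G=G'[O]$. Take $\iota(\Sigma)=\Sigma\oplus I$ and $\rho(\Sigma)=\Sigma_{OO}-\Sigma_{OH}\Sigma_{HH}^{-1}\Sigma_{HO}$. For general $K\in L_{G'}$ we have $\rho(K^{-1})=K_{OO}^{-1}\in X_G$.
\end{proof}

\subsection{Diagrams}
\begin{defi}
Let $R$ and $C$ be disjoint finite sets of \emph{rows} and \emph{columns}. A \emph{layer} is a map $\pi$ from a subset of $R\cup C$ to a nonempty finite set of \emph{nodes}. The matrices of the layer are the $R\times C$ matrices
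\[
Y(p,c)=a_p\,\gamma_{\pi(p)\pi(c)}\,a_c ,
\]
where the \emph{weights} $a_p,a_c$ are arbitrary numbers and $\gamma$ is any symmetric matrix indexed by the nodes. The entry is zero unless both $p$ and $c$ lie in the domain of $\pi$.

A \emph{diagram} is a list of layers with the same $R$ and $C$. Its \emph{family} $\cF$ consists of the sums of one matrix from each layer. Its \emph{size} is the total number of rows, columns and nodes. Its \emph{load} is the largest number of layers whose domains contain a given row or column.
\end{defi}
The matrices of a layer are stable under scaling of rows and columns. A layer with one node gives all matrices of rank at most one supported on a rectangle.

\begin{prop}\label{prop:realize}
Let $\cF$ be the family of a diagram of size $n$ and load at most $d$, where $d\geq2$. Then $\overline\cF\preceq X_{G^\circ}$ for a graph $G^\circ$ with at most $4n$ vertices. Also $\overline\cF\preceq X_G$ for a graph $G$ of maximum degree at most $d+1$ with $O(n^2)$ vertices.
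\end{prop}
\begin{proof}
Let $R'$ and $C'$ be copies of $R$ and $C$. The observed vertices of $G^\circ$ form the independent set $O=R\cup C\cup R'\cup C'$. The nodes of each layer form a hidden clique, and each $i$ in the domain of the layer is joined to $\pi(i)$. We add two more hidden cliques, one joined to $R\cup R'$ and one to $C\cup C'$, each by a perfect matching.

To obtain $G$, attach three new hidden paths to every hidden vertex $w$. Move each edge that ended at $w$ to its own vertex on one of these paths. Edges from $R\cup R'$ go to the first path, edges from $C\cup C'$ to the second, and clique edges to the third. Hidden vertices now have degree at most three and observed ones at most $d+1$. Contracting the paths recovers $G^\circ$, so $X_{G^\circ,O}\subset X_{G,O}$ by Lemma \ref{lem:contract}.

For an $R\times C$ matrix $Y$, let $\tilde Y=\left(\begin{smallmatrix}0&Y\\Y^T&0\end{smallmatrix}\right)$. In blocks indexed by $R\cup C$ and $R'\cup C'$, put
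\[
\iota(Y)=\begin{pmatrix}0&I\\I&\tilde Y\end{pmatrix},\qquad\text{so that}\qquad
\iota(Y)^{-1}=\begin{pmatrix}-\tilde Y&I\\I&0\end{pmatrix}.
\]
For invertible $\Sigma$ put $\rho(\Sigma)=-(\Sigma^{-1})_{RC}$. Then $\rho\circ\iota=\mathrm{id}$. By Lemma \ref{lem:operations}, it suffices to show that $\iota(\cF)\subset X_{G^\circ,O}$ and that $\rho$ maps a general point of $X_{G,O}$ into $\cF$.

Let $Y\in\cF$. On a hidden clique $\Gamma$ is any invertible symmetric matrix, and in the closure $W_{G^\circ,O}$ it may also be singular. The layers can thus produce $M_{RC}=Y$, while all other entries between $R\cup R'$ and $C\cup C'$ vanish. The two extra cliques adjust the blocks $(R\cup R')^2$ and $(C\cup C')^2$ at will. Hence $\iota(Y)^{-1}\in W_{G^\circ,O}$, and Lemma \ref{lem:schur} gives the first inclusion.

Now let $K\in L_G$ be general, so that $\rho((K^{-1})_{OO})=M_{RC}$. Let $P$ be the first or second path at $w$. Its only hidden neighbour is $w$, so the rows $P$ of $K_{HH}\Gamma=I$ give
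\[
\Gamma_{Py}=-K_{PP}^{-1}K_{Pw}\,\Gamma_{wy}\qquad\text{for all hidden } y\notin P.
\]
Apply this to the first path at $\pi(p)$ and to the second path at $\pi(c)$. These are disjoint, even if $\pi(p)=\pi(c)$. It follows that the component of a layer contributes $a_p\Gamma_{\pi(p)\pi(c)}a_c$ to $M_{pc}$, for suitable weights. The extra cliques do not contribute to $M_{RC}$, so $M_{RC}\in\cF$.
\end{proof}

\section{Encoding a polynomial map}\label{sec:encode}
Fix $F$ of size $s$. We may assume that every variable occurs in $F$, so $r\leq s$.

\begin{lemma}\label{lem:walk}
There are a sequence $\alpha_0=0,\alpha_1,\dots,\alpha_\ell$ in $\NN^r$ with $\ell\leq4s$, a partition of $\{1,\dots,\ell\}$ into intervals $T_1,\dots,T_m$, and a set $E\subset\{1,\dots,\ell\}$ on which $\alpha_i=0$, such that:
\begin{enumerate}
\item each step $\alpha_j-\alpha_{j-1}$ is zero or $\pm e_\nu$, and of any two consecutive steps at least one is zero,
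\item $F_k=\sum_{i\in T_k\setminus E}(-1)^ix^{\alpha_i}$,
\item each $T_k\setminus E$ contains an even index $i_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F_k$ as a sum of terms $\pm x^\alpha$, and begin $T_k$ with two zeros. For each term choose a chain $0=\beta_0,\dots,\beta_d=\alpha$ with unit steps and append
\[
\beta_0,\beta_0,\dots,\beta_{d-1},\beta_{d-1},\ \alpha,\alpha,\alpha,\ \beta_{d-1},\beta_{d-1},\dots,\beta_0,\beta_0 .
\]
This block contributes $(-1)^ix^\alpha$, where $i$ is its first index. If that is the wrong sign, first insert a single zero and put its index in $E$.
\end{proof}

Let $\nu(j)=\nu$ if step $j$ is $\pm e_\nu$, and $\nu(j)=0$ if it is zero. Let $J$ be the set of $j$ such that $j-1$ and $j$ lie in the same $T_k$, and put $J_i=J\cap\{i,i+1\}$. Note that $J_0$ is empty.

Our diagram has rows $p_0,\dots,p_\ell$ and $g_j$ for $j\in J$. It has columns $c,u_1,\dots,u_\ell$ and $v_j$ for $j\in J$. We distinguish the following set $\Omega$ of positions:
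\begin{align*}
&(p_i,c) &&\text{for }0\leq i\leq\ell,\\
&(p_{j-1},u_j),\ (p_j,u_j) &&\text{for }1\leq j\leq\ell,\\
&(p_{j-1},v_j),\ (p_j,v_j),\ (g_j,v_j),\ (g_j,c) &&\text{for }j\in J.
\end{align*}
There are three kinds of layers.
\begin{itemize}
\item The \emph{main layer} has nodes $0,\dots,r$. It sends $c$ to $0$, and $u_j,v_j$ to $\nu(j)$. It sends $p_i$ to $\nu$ if $\alpha_i-e_\nu$ equals $\alpha_{i-1}$ or $\alpha_{i+1}$, and to $0$ if there is no such $\nu$. This is well defined by Lemma \ref{lem:walk}(1).
\item For $j\in J$, the \emph{window} $j$ has one node and domain $\{p_{j-1},p_j,g_j,v_j,c\}$.
\item For each row, a \emph{mask} has one node. Its domain is that row, together with the columns that meet it outside $\Omega$.
\end{itemize}
The diagram has size $O(s)$. Because of the masks, $Y$ lies in its family $\cF$ exactly when $Y$ agrees on $\Omega$ with a sum of matrices from the main layer and the windows.

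Let $U$ be the set where the entries
\begin{equation}\label{eq:nonzero}
Y(p_0,c),\quad Y(p_{j-1},u_j),\quad Y(p_j,u_j),\quad Y(g_j,v_j),\quad Y(g_j,c)
\end{equation}
are all nonzero. On $U$ define
\begin{gather*}
q_0=Y(p_0,c),\qquad q_j=q_{j-1}\frac{Y(p_j,u_j)}{Y(p_{j-1},u_j)},\\
t_i=Y(p_i,c)-\sum_{j\in J_i}\frac{Y(g_j,c)}{Y(g_j,v_j)}\,Y(p_i,v_j),\\
\rho_k(Y)=\sum_{i\in T_k}(-1)^i\frac{t_i}{q_i}-\sum_{i\in T_k\cap E}(-1)^i .
\end{gather*}

\begin{prop}\label{prop:encode}
A matrix $Y\in U$ lies in $\cF$ if and only if $\rho(Y)\in F((\CC^*)^r)$. A real matrix $Y\in U$ arises from real weights and positive definite matrices $\gamma$ if and only if $\rho(Y)\in F((0,1)^r)$.
\end{prop}
\begin{proof}
We begin with two observations. First, let $S$ be a matrix of the main layer for which $S(p_0,c)$ and all $S(p_{j-1},u_j)$, $S(p_j,u_j)$ are nonzero. Since every variable occurs in some step, $\gamma_{00}$, $\gamma_{0\nu}$ and $\gamma_{\nu\nu}$ are nonzero. Put $x_\nu=\gamma_{0\nu}^2/(\gamma_{00}\gamma_{\nu\nu})$. Then
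\begin{equation}\label{eq:ratio}
\frac{S(p_j,c)}{S(p_{j-1},c)}=x^{\alpha_j-\alpha_{j-1}}\,\frac{S(p_j,u_j)}{S(p_{j-1},u_j)} .
\end{equation}
For a zero step this holds because $\pi(u_j)=\pi(c)$. For a step $+e_\nu$ we have $\pi(p_{j-1})=0$ and $\pi(p_j)=\nu$, so the two quotients are $a_{p_j}/a_{p_{j-1}}$ times $\gamma_{0\nu}/\gamma_{00}$ and $\gamma_{\nu\nu}/\gamma_{0\nu}$ respectively. For a step $-e_\nu$ the two rows exchange roles.

Second, for $Y\in U$ and $j\in J$, let $\omega_j\in\CC^{\ell+1}$ have entries $Y(p_{j-1},u_j)$ and $Y(p_j,u_j)$ in positions $j-1$ and $j$, and zeros elsewhere. These vectors are linearly independent, and there are $\ell-m$ of them. By the definition of $q_j$ they satisfy the $m+1$ independent equations
\begin{equation}\label{eq:kernel}
y_0=0,\qquad \sum_{i\in T_k}(-1)^i y_i/q_i=0\quad(1\leq k\leq m).
\end{equation}
Hence they form a basis of the solutions.

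Suppose $Y\in\cF\cap U$, and let $S$ be its summand from the main layer. Then $Y$ and $S$ agree at $(p_0,c)$ and at the positions of $\Omega$ in the columns $u_j$. So \eqref{eq:ratio} gives $S(p_i,c)=q_ix^{\alpha_i}$. Window $j$ has rank one and is the only contribution to row $g_j$ on $\Omega$, so it cancels in every $t_i$. Column $v_j$ of $S$ is $a_{v_j}/a_{u_j}$ times column $u_j$. Therefore
\begin{equation}\label{eq:t}
(q_ix^{\alpha_i}-t_i)_i=\sum_{j\in J}\theta_j\omega_j,\qquad\text{where }\ \theta_j=\frac{a_{v_j}}{a_{u_j}}\cdot\frac{Y(g_j,c)}{Y(g_j,v_j)} .
\end{equation}
Now \eqref{eq:kernel} and Lemma \ref{lem:walk}(2) give $\rho(Y)=F(x)$. If $\gamma$ is positive definite, then $0<x_\nu<1$.

Conversely, let $Y\in U$ satisfy $\rho(Y)=F(x)$ with $x\in(\CC^*)^r$. Take $\gamma_{\nu\nu}=1/x_\nu$ for $\nu\geq1$, and let all other entries of $\gamma$ be $1$. This matrix is positive definite if $x\in(0,1)^r$. Take $a_c=1$ and $a_{p_i}=q_ix^{\alpha_i}$, and choose $a_{u_j}$ so that $S(p_{j-1},u_j)=Y(p_{j-1},u_j)$. By \eqref{eq:ratio}, also $S(p_j,u_j)=Y(p_j,u_j)$. The vector $(q_ix^{\alpha_i}-t_i)_i$ satisfies \eqref{eq:kernel}, so we can choose the $a_{v_j}$ to make \eqref{eq:t} hold.

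In window $j$ take $\gamma=1$, give $g_j$ the weight $1$, and give $v_j$ and $c$ the weights $Y(g_j,v_j)$ and $Y(g_j,c)$. Choose the weights of $p_{j-1}$ and $p_j$ to obtain the entries $Y(p_{j-1},v_j)$ and $Y(p_j,v_j)$. The resulting matrix agrees with $Y$ on $\Omega$, except possibly at the positions $(p_i,c)$ with $i\geq1$. By \eqref{eq:t} it has the same numbers $t_i$ as $Y$, so it agrees there too. All choices are real if $Y$ and $x$ are.
\end{proof}

\begin{cor}\label{cor:diagram}
$Z_F\preceq\overline\cF$.
\end{cor}
\begin{proof}
Let $\iota(z)$ have entry $1$ at the positions in \eqref{eq:nonzero} and at $(p_i,c)$ for $i\in E$, entry $z_k$ at $(p_{i_k},c)$, and zeros elsewhere. Then all $q_i=1$ and $\rho(\iota(z))=z$. Proposition \ref{prop:encode} gives both inclusions.
\end{proof}

The same construction describes the statistical model itself. Let $\mathcal M_{G,O}$ be the set of matrices $(K^{-1})_{OO}$ with $K\in L_G$ real and positive definite.

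\begin{thm}\label{thm:real}
There is a graph $G$ with $O(s)$ vertices and a set $O$ of observed vertices with the following property. The complement of a hypersurface in the cone of positive definite $O\times O$ matrices has a birational diffeomorphism onto $\RR^m\times B$, with $B$ a nonempty open subset of a real vector space, which takes the part of $\mathcal M_{G,O}$ in this complement onto $F((0,1)^r)\times B$.
\end{thm}
\begin{proof}
Let $O=R\cup C$. Form hidden cliques from the main layer and the windows, attached as before. Join two observed vertices unless they form a position of $\Omega$. Let $\Sigma$ be positive definite and $Y=-(\Sigma^{-1})_{RC}$. Then $\Sigma\in\mathcal M_{G,O}$ if and only if $Y$ agrees on $\Omega$ with some $M$ coming from a positive definite $K_{HH}$ and a real $K_{OH}$. Indeed, $K_{OO}=\Sigma^{-1}+M$ then completes these blocks to a positive definite element of $L_G$. For $Y\in U$ the condition is $\rho(Y)\in F((0,1)^r)$, by Proposition \ref{prop:encode}.

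As coordinates on the cone use the off-diagonal entries of $\Sigma^{-1}$, which are arbitrary, and the quotients of its consecutive leading principal minors, which are arbitrary positive numbers. On $U$ we may replace the coordinates $Y(p_{i_k},c)$ by the $\rho_k$, because $\rho_k-Y(p_{i_k},c)/q_{i_k}$ and $q_{i_k}$ depend only on the remaining coordinates.
\end{proof}

\section{Bounded degree and Proof of the main theorem}\label{sec:bounded}
\subsection{Reducing the load}
In the diagram above, the masks and the column $c$ make the load large. We remove this defect by giving every layer its own copy of the rows and columns.

\begin{prop}\label{prop:load}
Let $\cF$ be the family of a diagram of size $n$. Then $\overline\cF\preceq\overline{\cF'}$ for the family $\cF'$ of a diagram of size $O(n^2)$ and load at most four.
\end{prop}
\begin{proof}
Number the layers $0,\dots,L$, so $L<n$. Take copies $R_t$ and $C_t$ of $R$ and $C$ for $0\leq t\leq L$. Add a row $\hat p_t$ and a column $\hat c_t$ for $1\leq t\leq L$. The new diagram has the following layers.
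\begin{itemize}
\item The old layer $t$, placed on $R_t\times C_t$. We denote its matrix by $A_t$.
\item For $t\geq1$, a layer with domain $R_{t-1}\cup R_t\cup C_{t-1}\cup\{\hat c_t\}$, in which the two copies of each row share a node and each column has its own node.
\item For $t\geq1$, a layer with domain $R_t\cup\{\hat p_t\}\cup C_{t-1}\cup C_t$, in which the two copies of each column share a node and each row has its own node.
\end{itemize}
The load is at most four. On their domains, the last two layers give exactly the matrices
\[
\begin{pmatrix}D_t\\D_t'\end{pmatrix}\begin{pmatrix}B_t&b_t\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}B_t'\\b_t'\end{pmatrix}\begin{pmatrix}E_t&E_t'\end{pmatrix}.
\]
Here $D_t,D_t',E_t,E_t'$ are diagonal, $B_t,B_t'$ are arbitrary $R\times C$ matrices, $b_t$ is a column and $b_t'$ is a row. Write $Y_{t,t'}$ for the block $R_t\times C_{t'}$ of a matrix $Y$. For $Y\in\cF'$ we get
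\[
Y_{t,t}=A_t+D_{t+1}B_{t+1}+B_t'E_t',\qquad Y_{t,t-1}=D_t'B_t+B_t'E_t,
\]
where undefined terms are omitted.

Let $U$ be the set where, for every $t$, column $\hat c_t$ has no zero in the rows $R_{t-1}\cup R_t$, and row $\hat p_t$ has no zero in the columns $C_{t-1}\cup C_t$. Dividing corresponding entries gives diagonal matrices that are regular on $U$ and equal $D_t(D_t')^{-1}$ and $E_t(E_t')^{-1}$ on $\cF'\cap U$. Let $P_t$ and $Q_t$ be the products of the first $t$ of these, respectively, with $P_0=I$ and $Q_0=I$. Define
\[
\rho(Y)=\sum_{t=0}^LP_tY_{t,t}Q_t-\sum_{t=1}^LP_tY_{t,t-1}Q_{t-1}.
\]
On $\cF'\cap U$ we have $P_{t-1}D_t=P_tD_t'$ and $E_t'Q_t=E_tQ_{t-1}$. So all the $B_t$ and $B_t'$ cancel, and $\rho(Y)=\sum_tP_tA_tQ_t\in\cF$.

Let $\iota(A)$ have $Y_{0,0}=A$, ones at the positions defining $U$, and zeros elsewhere. Then $\rho\circ\iota=\mathrm{id}$. If $A=\sum_tA_t\in\cF$, take all the diagonal matrices to be identities, $b_t$ and $b_t'$ to consist of ones, and $B_t=-B_t'=A_t+\dots+A_L$. This shows $\iota(A)\in\cF'$.
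\end{proof}

\subsection{Proof of the main theorem}
An \emph{orthogonal drawing} of a graph is a subgraph of a lattice that is a subdivision of that graph. After scaling by two, such a subgraph is induced. Indeed, each of its points then has at most one odd coordinate, so two adjacent points are the midpoint and an end of a segment of the drawing.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:general} it suffices to show $Z_F\preceq X_G$. Corollary \ref{cor:diagram} and Proposition \ref{prop:realize} give (1). Inserting Proposition \ref{prop:load} between them gives (2). By a theorem of Eades, Symvonis and Whitesides \cite{ESW}, a graph with $n$ vertices and maximum degree at most six has an orthogonal drawing in a cubic lattice of side $O(\sqrt n)$. So (3) follows from (2) and Lemma \ref{lem:operations}.
\end{proof}

For Corollary \ref{cor:double} we turn syzygies into equations of a variety by passing to a Rees algebra, much as McCullough and Peeva do in \cite{MP}. Prime ideals with generators of doubly exponential degree were constructed earlier by Chistov \cite{Chi}.

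\begin{proof}[Proof of Corollary \ref{cor:double}]
We use the following result of Bayer and Stillman \cite{BS}, which builds on \cite{MM}. For each $k$ there are $O(k)$ forms $f_i$ of bounded degree in $O(k)$ variables $x$, each a monomial or a difference of two monomials, whose module of syzygies is not generated by syzygies with coefficients of degree below $2^{2^k}$.

The map $F(x,t)=(x,tf_1,tf_2,\dots)$ has size $O(k)$. Its ideal $I(F)\subset\CC[x,y]$ is graded by the degree in $y$. The part of degree zero vanishes, and the part of degree one is the module of syzygies. So $I(F)$ is not generated in degrees below $2^{2^k}$. A substitution does not raise degrees, hence Theorem \ref{thm:main} gives the lower bounds in (1) and (2). They hold for all large $n$ and $N$ because, by Lemma \ref{lem:operations}, passing to an induced subgraph does not increase $\maxdeg$.

The ideal $I(G)$ is obtained by eliminating $K$ from the quadrics $\Sigma K=I$, in at most $n(n+1)$ variables. Dub\'e \cite{Dube} bounds the degrees in a reduced Gr\"obner basis of an ideal generated in degree $d$ in $v$ variables by $2(d^2/2+d)^{2^{v-1}}$. This gives the upper bound.

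For (3), fix a graph on $k=\lfloor\frac12\log_2n\rfloor$ vertices that attains the maximum in (1). In a uniformly random graph on $n$ vertices, look for an induced copy by choosing one vertex at a time from $k$ disjoint groups of size $\lfloor n/k\rfloor$. This fails with probability at most $k(1-2^{-k})^{\lfloor n/k\rfloor}$, which tends to zero.

The same arguments, applied to $F=(x^2,x^3)$, show that a cuspidal curve is a retract of an open subset of $X_G$ in cases (2) and (3). So $X_G$ is not normal. Finally, a square-free initial ideal would bound $\maxdeg(G)$ by the number of variables.
\end{proof}

\section{Series-parallel graphs}\label{sec:sp}
\subsection{A quadratic equation}
Let $G_*$ be the graph with a hidden path $w_1,\dots,w_6$ and eight pairwise nonadjacent observed vertices, attached as follows:
\begin{itemize}
\item $a$ is joined to $w_3$, and $p,q$ are joined to $w_4$,
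\item $b_1,b_2$ are joined to both $w_2$ and $w_5$,
\item $d_1,d_2,d_3$ are joined to both $w_1$ and $w_6$.
\end{itemize}
We call the off-diagonal entries of $M$ other than $M_{pq}$ \emph{visible}.

\begin{lemma}\label{lem:quadratic}
There are rational functions $\phi,\psi$ of the visible entries such that $M_{pq}^2+\phi M_{pq}+\psi=0$ for general $K\in L_{G_*}$. For each integer $\lambda\geq1$ there are explicit integer values $M^\lambda$ of the visible entries, of magnitude $O(\lambda)$, at which $\phi$ and $\psi$ are regular and the roots are $2\lambda$ and $3\lambda$. Each root is the value of $M_{pq}$ for some $K$ with visible entries $M^\lambda$.
\end{lemma}
\begin{proof}
Group the hidden vertices as $A=(w_3,w_4)$, $B=(w_2,w_5)$ and $D=(w_1,w_6)$. Then $K_{HH}$ has $K_{AD}=0$, the blocks $K_{AB},K_{BB},K_{BD},K_{DD}$ are diagonal, and there are no other conditions. Let $\Psi$ be the principal submatrix of $M$ on $(a,p\mid b_1,b_2\mid d_1,d_2)$, with blocks again labelled $A,B,D$. Thus $\Psi=g^T\Gamma g$, where $g=\diag(g_A,g_B,g_D)$ and $g_A$ is diagonal.

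Let $K$ be general. As $K_{AD}=0$, we have $\Psi_{AD}=\Psi_{AB}\Psi_{BB}^{-1}\Psi_{BD}$, so
\[
\Psi_{BB}=\Psi_{BD}\Psi_{AD}^{-1}\Psi_{AB}.
\]
Next, $k_{d_3}=\mu_1k_{d_1}+\mu_2k_{d_2}$ with $\mu=\Psi_{AD}^{-1}(M_{ad_3},M_{pd_3})^T$. The identities $M_{d_id_3}=\mu_1M_{d_id_1}+\mu_2M_{d_id_2}$ for $i=1,2$ then determine the diagonal of $\Psi_{DD}$. Hence
\[
P=\Psi_{AB}\Psi_{BB}^{-1}\Psi_{BA}\qquad\text{and}\qquad P'=\Psi_{AD}\Psi_{DD}^{-1}\Psi_{DA}
\]
are rational functions of the visible entries. Write $S=\Psi_{AA}=\left(\begin{smallmatrix}s&\delta\\ \delta&t\end{smallmatrix}\right)$, where $\delta$ is visible. For $g=I$, Schur complements give
\begin{equation}\label{eq:three}
\begin{aligned}
(S-P)^{-1}&=K_{AA},\\
(S-P')^{-1}&=K_{AA}-K_{AB}K_{BB}^{-1}K_{BA},\\
S^{-1}&=K_{AA}-K_{AB}(K_{BB}-K_{BD}K_{DD}^{-1}K_{DB})^{-1}K_{BA}.
\end{aligned}
\end{equation}
These three matrices have the same off-diagonal entry. This remains true for general $g$, which only replaces each of them, say $X$, by $g_A^{-1}Xg_A^{-1}$. So $\delta\det(S-P)=(\delta-P_{12})\det S$, that is,
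\begin{equation}\label{eq:bilinear}
P_{12}(st+\delta^2)=\delta\,(P_{22}s+P_{11}t-\det P),
\end{equation}
and the same equation holds with $P'$. Both are linear in $s$, and their resultant is a quadratic equation for $t$. Since $M_{pq}=tM_{aq}/M_{ap}$, dividing by the leading coefficient gives $\phi$ and $\psi$.

Now take
\[
\delta=1,\quad P=\begin{pmatrix}5&0\\0&5\end{pmatrix},\quad P'=\begin{pmatrix}0&7\\7&0\end{pmatrix},\quad
\Psi=\begin{pmatrix}S&P&P'\\P&P&P'\\P'&P'&P'\end{pmatrix},
\]
together with $k_{d_3}=k_{d_1}+k_{d_2}$ and $k_q=\lambda k_p$. This prescribes the visible entries $M^\lambda$, independently of $s$ and $t$. The equations \eqref{eq:bilinear} become $s+t=5$ and $st=6$, so the resultant is a nonzero multiple of $(t-2)(t-3)$. None of the denominators used above vanishes at $M^\lambda$.

It remains to realize $(s,t)=(2,3)$ and $(3,2)$. In both cases $E_0=(S-P)^{-1}$, $E_1=(S-P')^{-1}$ and $E_2=S^{-1}$ have off-diagonal entry $-1/5$. Their pairwise differences are therefore diagonal, and they are invertible because $P$, $P'$ and $P-P'$ are. Put
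\begin{gather*}
K_{AA}=E_0,\qquad K_{AB}=K_{BD}=I,\\
K_{BB}=(E_0-E_1)^{-1},\qquad K_{DD}=\bigl(K_{BB}-(E_0-E_2)^{-1}\bigr)^{-1}.
\end{gather*}
The right sides of \eqref{eq:three} are then $E_0,E_1,E_2$. It follows that $K_{HH}$ and its principal submatrices on $A\cup B$ and $A\cup D$ are invertible, and hence so are $\Gamma_{DD}$ and $\Gamma_{BB}$. The choice $g_A=I$, $g_B=\Gamma_{BB}^{-1}\Gamma_{BA}$, $g_D=\Gamma_{DD}^{-1}\Gamma_{DA}$ gives the required $\Psi$.
\end{proof}

\subsection{A chain of copies}
The graph $G_n$ has observed vertices $p_i,q_i$ for $1\leq i\leq2n-1$. For $1\leq i\leq2n-2$, a hidden vertex $h_i$ is joined to $p_i,q_i,p_{i+1},q_{i+1}$. For $1\leq j\leq n$ we attach a copy of $G_*$, with $p=p_{2j-1}$ and $q=q_{2j-1}$. The graph has $O(n)$ vertices and maximum degree four. Each of its blocks is an edge, $K_{2,2}$, $K_{2,3}$, or a series-parallel network between $w_2$ and $w_5$. So $G_n$ is series-parallel.

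For positive integers $\lambda_1,\dots,\lambda_n$ and $y\in\CC$, define a symmetric $O\times O$ matrix $M(y)$. The visible entries of the $j$-th copy of $G_*$ are $M^{\lambda_j}$. In addition,
\[
M_{p_ip_{i+1}}=M_{p_iq_{i+1}}=1,\qquad M_{q_ip_{i+1}}=M_{q_iq_{i+1}}=-1,\qquad M_{p_{2n-1}q_{2n-1}}=y,
\]
and all other entries are zero.

\begin{prop}\label{prop:subset}
For any $\kappa\in\CC$, the matrix $K(y)=\kappa I-M(y)$ lies in $W_{G_n,O}$ if and only if $y=\sum_jt_j\lambda_j$ with all $t_j\in\{2,3\}$.
\end{prop}
\begin{proof}
The block $K_{OO}$ is an arbitrary diagonal matrix, so only off-diagonal entries matter. Let $\tau_j$ be the contribution of the $j$-th copy of $G_*$ to the entry of $M$ at $(p_{2j-1},q_{2j-1})$. The matrix
\[
T=(M_{p_iq_{i'}})_{i,i'}-\diag(\tau_1,0,\tau_2,0,\dots,\tau_n)
\]
has size $2n-1$. It is a sum of $2n-2$ matrices of rank at most one, one for each $h_i$, so $\det T=0$. Multiply $\det T$ over the $2^n$ ways to take each $\tau_j$ to be a root of its equation from Lemma \ref{lem:quadratic}. The product is symmetric in each pair of roots. Hence it is a rational function of the off-diagonal entries of $M$, which is regular at $M(y)$ and vanishes for general $K$.

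At $M(y)$ the matrix $T$ is tridiagonal, with $1$ above the diagonal, $-1$ below it, and diagonal $(-\tau_1,0,-\tau_2,0,\dots,y-\tau_n)$. The three-term recurrence gives $\det T=y-\sum_j\tau_j$. This proves that the condition is necessary.

Conversely, realize $\tau_j=t_j\lambda_j$ by Lemma \ref{lem:quadratic}. Take $K_{h_ih_i}=1$, and give the edges from $h_i$ to $p_i,q_i,p_{i+1},q_{i+1}$ the values $\xi_i,-\xi_i,\xi_i^{-1},\xi_i^{-1}$. Then $h_i$ produces the four prescribed entries $\pm1$. It also adds $-\xi_i^2$ at $(p_i,q_i)$ and $\xi_i^{-2}$ at $(p_{i+1},q_{i+1})$. With $\xi_{2j-1}^2=\xi_{2j}^{-2}=\tau_1+\dots+\tau_j>0$, the entry at $(p_i,q_i)$ is zero for $i<2n-1$, and it is $\sum_j\tau_j$ for $i=2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
By Lemmas \ref{lem:schur}, \ref{lem:general} and \ref{lem:operations}, an invertible $K(y)$ satisfies the condition of Proposition \ref{prop:subset} if and only if $\adj K(y)\oplus0\in X_{G_n}$. For integer data we make $K(y)$ invertible by choosing an integer $\kappa$ for which it is strictly diagonally dominant. Taking $y=\beta+2\sum_j\lambda_j$ reduces the NP-complete subset sum problem, whether some of the $\lambda_j$ add up to $\beta$, to membership in $X_{G_n}$.

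Now let $\lambda_j=2^j$, so that $2^n$ distinct positive values of $y$ satisfy the condition. Choose $\kappa$ so that $K(y)$ is invertible at these values and at $y=0$. The entries of $\adj K(y)$ have degree at most two in $y$. If $f\in I(G_n)$ has degree below $2^{n-1}$, then $f(\adj K(y)\oplus0)$ has degree below $2^n$ and has $2^n$ roots. So it vanishes identically. Hence every such $f$ vanishes at $\adj K(0)\oplus0$, which is not a point of $X_{G_n}$.

For lattices, cut $G_n$ at the pairs of edges from $h_{2j}$ to $p_{2j+1},q_{2j+1}$. Each piece is a subgraph of one fixed planar graph. We can draw it with the incoming and outgoing pairs of edges on the outer face, by placing the hidden path and its neighbours $a,b_i,d_i$ in a bounded face. A plane graph of maximum degree four has an orthogonal drawing with the same embedding \cite{Tam}. So every piece fits in a square tile of fixed size, with the two pairs of edges at fixed positions on any two prescribed sides. The order within a pair is immaterial, as its edges have a common end. Arranging the tiles along a path that sweeps a square row by row gives an orthogonal drawing of $G_n$ of side $O(\sqrt n)$. After scaling by two, Lemmas \ref{lem:operations} and \ref{lem:general} transfer both conclusions to the square lattice.
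\end{proof}

\begin{rem}
The graphs in Theorem \ref{thm:main} are far from planar, and Theorem \ref{thm:planar} gives only a singly exponential bound. We do not know whether every ideal $I(F)$ is a projection of the ideal of a square lattice. The other half of the question of Sturmfels and Uhler, the degree of $X_G$, is not addressed by our methods.
\end{rem}

\end{document}
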